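\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$p$-groups with three characteristic subgroups]
{Small $p$-groups with three characteristic subgroups: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasby, P\'alfy and Schneider classified the finite $p$-groups with at most
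four generators and exactly three characteristic subgroups, and decided when
non-abelian examples of odd exponent $p^2$ and order $p^{6k}$, $p^{10}$ or
$p^{14k}$ exist. We give a short proof of their theorem from textbook results.
It needs no computer calculation, no list of small $p$-groups, and no
classification of linear groups.
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification: 20D15, 20C20, 20F28, 17A36}

\section{Introduction}

Following Taunt~\cite{Taunt}, a group is called UCS if exactly one of its
characteristic subgroups is proper and non-trivial. The study of finite UCS
$p$-groups was begun by Glasby, P\'alfy and Schneider~\cite{GPS}. The purpose
of this paper is to give a simpler proof of their main theorem, which reads as
follows.

\begin{theorem}\label{main}
Let $p$ be a prime, and consider, up to isomorphism, the non-abelian UCS
$p$-groups $G$. Write $|G/\Phi(G)|=p^r$.
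\begin{enumerate}
\item[(a)] There is exactly one group with $r=2$.
\item[(b)] The number of groups with $r=3$ is one if $p=2$, and two if $p$ is odd.
\item[(c)] For $p=2$ there are exactly eight groups with $r=4$. For odd $p$
there are exactly eight groups with $r=4$ and exponent $p$.
\item[(d)] For odd $p$, the number of groups with $r=4$ and exponent $p^2$ is
zero if $p=5$, one if $p\equiv\pm1\pmod5$, and two if $p\equiv\pm2\pmod 5$.
\item[(e)] For odd $p$, groups of exponent $p^2$ exist
\begin{itemize}
\item[(i)] of order $p^{6k}$ for every $k\geq1$;
\item[(ii)] of order $p^{10}$ exactly when $p^5\equiv1\pmod{11}$;
\item[(iii)] of order $p^{14k}$ for every $k\geq1$.
\end{itemize}
\end{enumerate}
\end{theorem}

Parts (a) and (b) are contained in Theorem~\ref{small}, part (c) in
Theorems~\ref{even} and~\ref{expp}, and part (d) in Theorem~\ref{dim4}. The
groups in (e) are constructed in Section~\ref{s:exist}, and Theorem~\ref{dim5}
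shows that the congruence in (e)(ii) is necessary.

The only earlier proof of the whole theorem known to us is that of~\cite{GPS}.
The closest later work is by Glasby, Ribeiro and Schneider~\cite{GRS}, who
translate the groups of odd exponent $p^2$ into anti-commutative algebras and
treat dimensions $3$ and $4$ over more general fields. Our proof departs
from~\cite{GPS} in its four hardest steps.

For $p=2$ and $r=4$, the proof in~\cite{GPS} is a computer search through the
groups of order dividing $2^9$ and the irreducible subgroups of $\GL_4(2)$. We
look instead at an orbit of odd length on the $15$ non-zero vectors of
$G/\Phi(G)$. It supplies a Sylow $3$- or $5$-subgroup of $\GL_4(2)$, from which
the eight squaring maps can be read off.

For exponent $p$ and $r=4$, it is shown in~\cite{GPS} that UCS groups correspond
to non-degenerate subspaces of $\Lambda^2\F_p^4$. The proof starts from a known
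list of $19$ orbits of subspaces (see~\cite{Brahana,OV}) and determines
stabilizers one at a time. We obtain both the criterion and the count from
Witt's theorem and reflections.

For part (d), the authors of~\cite{GPS} analyse the possible minimal normal
subgroups of a linear group, and then calculate with explicit matrices and in
$\F_{p^4}$. Here an isomorphism $A\otimes B\cong A\oplus B$ with
$\dim A=\dim B=2$ produces an automorphism of order $5$. The groups are then
counted as the $\F_p$-forms of a single algebra.

Finally, (e)(ii) is deduced in~\cite{GPS} from the classification of the
irreducible subgroups of $\PSL_5(q)$ by Wagner~\cite{Wagner} and by Di Martino
and Wagner~\cite{DW}. We use Frobenius' normal complement theorem in its place.

Several ingredients are not new. The passage to linear algebra in
Section~\ref{s:linear} goes back to Higman~\cite{Higman60}, and is used
in~\cite{GPS,GRS}. The algebras of Section~\ref{s:exist} are the modules for
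affine groups from~\cite[\S7]{GPS}, written as multiplication tables. Direct
sums of algebras and Lemma~\ref{obstruct}(c) come from~\cite[\S4]{GRS}. Writing
squaring maps as polynomials over a finite field is a technique of
Higman~\cite{Higman63}; see also~\cite{BG}. From~\cite{GPS} we also take the
outline of the proof for $r\leq3$, the geometry in Lemma~\ref{klein}, and the
comparison of eigenvalues on a module and on its exterior square. In
particular, Lemma~\ref{obstruct}(a) extends their observation about the
alternating group $A_4$, and the relation that yields the prime $11$ is theirs.

\section{UCS $p$-groups and linear algebra}\label{s:linear}

Let $G$ be a non-abelian UCS $p$-group. The subgroups $G'$, $\Phi(G)$ and
$\Omega_1(Z(G))$ are proper, non-trivial and characteristic, so they are equal.
Call this subgroup $W$, and put $V=G/W$. Both $V$ and $W$ are non-zero
$\F_p$-spaces. Commutators and $p$-th powers induce a surjective linear map
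$\beta\colon\Lambda^2V\to W$ and a map $\pi\colon V\to W$ such that
\begin{equation}\label{power}
\pi(x+y)=\pi(x)+\pi(y)+\tbinom p2\beta(x\w y).
\end{equation}
Call any $(V,W,\beta,\pi)$ with these properties a \emph{quadruple}. As $\beta$
is onto, an automorphism of a quadruple is determined by its action on $V$.
Throughout the paper, $K\leq\GL(V)$ is the automorphism group of the quadruple,
$U=\ker\beta$, and $r=\dim V$.

\begin{lemma}\label{dictionary}
The isomorphism classes of non-abelian UCS $p$-groups correspond bijectively to
those of the quadruples for which $K$ is irreducible on $V$ and on $W$.
\end{lemma}

\begin{proof}
Every $p$-group $G$ in which $G'=\Phi(G)$ is non-trivial, central and elementary
abelian has a quadruple. Lift a basis $e_1,\dots,e_r$ of $V$ to
$g_1,\dots,g_r\in G$. The relations of $W$, the centrality of $W$, and the
relations $[g_i,g_j]=\beta(e_i\w e_j)$ and $g_i^p=\pi(e_i)$ define a group of
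order at most $|V||W|$, so they present $G$. Hence every isomorphism of
quadruples lifts to an isomorphism of groups. Moreover, every quadruple occurs.
Indeed, taking coordinates in $\{0,\dots,p-1\}$, the $2$-cocycle
\[
(x,y)\mapsto\sum_{i>j}x_iy_j\,\beta(e_i\w e_j)
 +\sum_i\Big\lfloor\frac{x_i+y_i}{p}\Big\rfloor\pi(e_i)
\]
defines a central extension of $V$ by $W$ with commutator map $\beta$. Its power
map agrees with $\pi$ on a basis, and hence everywhere by~\eqref{power}.

Submodules of $V$ and $W$ give characteristic subgroups, so both modules are
irreducible if $G$ is UCS. Conversely, suppose that both are irreducible and
that $C<G$ is characteristic. Then $CW<G$ because $W=\Phi(G)$. Thus $C\leq W$,
and $C$ is $1$ or $W$.
\end{proof}

The lemma leads to three problems.
\begin{enumerate}
\item[(I)] If $p$ is odd and $G$ has exponent $p$, then $\pi=0$. We must count
the $\GL(V)$-orbits of proper subspaces $U<\Lambda^2V$ whose stabilizer $K$ is
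irreducible on $V$ and on $\Lambda^2V/U$.
\item[(II)] If $p$ is odd and $G$ has exponent $p^2$, then $\pi$ is a non-zero
homomorphism between irreducible $K$-modules. It identifies $W$ with $V$, so
$|G|=p^{2r}$, and $xy=\beta(x\w y)$ makes $V$ an algebra with automorphism group
$K$. Thus the groups correspond to the anti-commutative $\F_p$-algebras with
non-zero product and irreducible automorphism group. Following~\cite{GRS}, but
excluding the zero product, we call these \emph{IAC algebras}. We write $X^2$
for the span of the products of elements of a subspace $X$. An IAC algebra
satisfies $V^2=V$, and has no scalar automorphism other than $1$.
\item[(III)] If $p=2$, then $\pi$ determines $\beta$. Let $\cQ$ be the space of
quadratic forms $V\to\F_2$; it contains $V^*$. The quadruple is determined by
the subspace $\cS=\{f\circ\pi\mid f\in W^*\}\cong W^*$ of $\cQ$. We must count
the $\GL(V)$-orbits of non-zero subspaces $\cS\leq\cQ$ with $\cS\cap V^*=0$
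whose stabilizer $K$ is irreducible on $V$ and on $\cS$.
\end{enumerate}

Let $\F$ be the algebraic closure of $\F_p$, and put $V_\F=V\otimes\F$. A
\emph{Frobenius map} on a finite-dimensional $\F$-space is an additive bijection
$\varphi$ with $\varphi(cv)=c^p\varphi(v)$ for $c\in\F$. By Lang's
theorem~\cite{Lang} for $\GL_n$, the space has a basis fixed by $\varphi$. So the
fixed vectors are an $\F_p$-form of the space, and each $\varphi$-invariant
subspace is spanned by fixed vectors. If the space is an algebra and $\varphi$
preserves products, then this form is an $\F_p$-algebra, whose automorphisms are
the automorphisms of the $\F$-algebra that commute with $\varphi$.

When $r=4$ we use the Klein quadratic form on $\Lambda^2V$,
\[
Q\Big(\sum_{i<j}a_{ij}\,e_i\w e_j\Big)=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}.
\]
Its polar form is the non-degenerate pairing $(\omega,\eta)\mapsto\omega\w\eta$,
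its zeros are the vectors $x\w y$, and $g\in\GL(V)$ multiplies it by $\det g$;
see~\cite[Chapter~12]{Taylor}.

\section{The construction of UCS $p$-groups}\label{s:exist}

One multiplication table gives all the examples needed for Theorem~\ref{main}(e).

\begin{theorem}\label{exist}
Let $p$ be odd, let $E$ be a finite field of characteristic different from $p$,
and let $L\leq E^\times$. Suppose that $L$ contains $p$, $\theta$ and
$1+\theta$, where $\theta^2\ne1$. Then there is an IAC algebra over $\F_p$ of
dimension $k|L|$ for every $k\geq1$.
\end{theorem}

\begin{proof}
Let $\cA(L,\theta)$ be the $\F$-algebra with basis $(e_\lambda)_{\lambda\in L}$
in which
\[
e_\lambda e_{\theta\lambda}=-e_{\theta\lambda}e_\lambda=e_{(1+\theta)\lambda},
\]
and all other products of basis vectors vanish. This is well defined since
$\theta^2\neq1$. Fix a non-trivial character $\psi\colon(E,+)\to\F^\times$. For
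$a\in E$ and $m\in L$, the maps
\[
d_a\colon e_\lambda\mapsto\psi(a\lambda)e_\lambda
\qquad\text{and}\qquad
s_m\colon e_\lambda\mapsto e_{m\lambda}
\]
are automorphisms. They generate an irreducible group, because the $d_a$ act on
the lines $\langle e_\lambda\rangle$ by distinct characters, and the $s_m$
permute these lines transitively. The Frobenius map $\varphi_0$ with
$\varphi_0(e_\lambda)=e_{p\lambda}$ preserves products and commutes with every
$d_a$ and $s_m$. Its fixed vectors therefore form an IAC algebra $V$ of
dimension $|L|$.

The summands of $V^{\oplus k}$ are pairwise non-isomorphic irreducible modules
for $\Aut(V)^k$, and $S_k$ permutes them transitively. So $V^{\oplus k}$ is also
an IAC algebra.
\end{proof}

Taking $L=\F_4^\times$ or $\F_8^\times$, with any $\theta\in L\setminus\{1\}$,
proves Theorem~\ref{main}(e)(i) and~(iii). If $p^5\equiv1\pmod{11}$, then $p$
lies in $L=\{1,3,9,5,4\}\leq\F_{11}^\times$, and $\theta=3$ gives a group of
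order $p^{10}$ as in (e)(ii).

\section{UCS $p$-groups with two or three generators}

In this section we prove parts (a) and (b) of Theorem~\ref{main}.

\begin{theorem}\label{small}
For each $r\in\{2,3\}$, Problems \textup{(I)} and \textup{(III)} have exactly one
solution. Problem \textup{(II)} has no solution for $r=2$, and exactly one for
$r=3$.
\end{theorem}

The following lemma will be used again in the next section.

\begin{lemma}\label{orbits}
Let $K\leq\GL_r(2)$ be irreducible, where $r\geq2$. Every $K$-orbit of non-zero
vectors has length greater than $r$. If $r=4$, then no set of seven non-zero
vectors is $K$-invariant.
\end{lemma}

\begin{proof}
An orbit spans $V$, and its sum is fixed by $K$ and hence is zero. This proves
the first claim. If $r=4$, an invariant set of size $7$ is therefore a single
orbit, and some $g\in K$ of order $7$ permutes it cyclically. Then
$1+g+\dots+g^6$ annihilates this set, and hence $V$. So $g$ fixes none of the
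$15$ non-zero vectors, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{small}$]
(I) The module $\Lambda^2V$ is one-dimensional or isomorphic to
$V^*\otimes\Lambda^3V$, so it is irreducible whenever $V$ is. Thus $U=0$, and
this is a solution with $K=\GL(V)$.

(II) As $\beta$ maps $\Lambda^2V$ onto $V$, we have $r=3$ and $\beta$ is
bijective. The bilinear form $b(x,y)=\beta^{-1}(x)\w y$, with values in
$\Lambda^3V$, is non-degenerate and is preserved by $K$ up to scalars. The
alternating form $b(x,y)-b(y,x)$ has a non-zero invariant radical, so $b$ is
symmetric. In odd dimension over $\F_p$, such a form has an orthogonal basis
with all $b(e_i,e_i)$ equal, say to $c\,e_1\w e_2\w e_3$. Then
$\beta^{-1}(e_i)=c\,e_{i+1}\w e_{i+2}$, with subscripts modulo $3$, and the
vectors $f_i=ce_i$ satisfy $f_{i+1}f_{i+2}=f_i$. Hence the algebra is unique. It
exists by Theorem~\ref{exist}.

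(III) Some $K$-orbit of non-zero vectors has odd length. This length exceeds $r$
and divides $|\GL_r(2)|$, so it is the prime $2^r-1$. By Sylow's theorem we may
take $V=\F_{2^r}$, with $K$ containing the group $\F_{2^r}^\times$ of
multiplications. Now $\cQ=V^*\oplus\cS_0$, where $\cS_0=\langle x^3\rangle$ if
$r=2$, and $\cS_0=\{\Tr_{\F_8/\F_2}(bx^3)\mid b\in\F_8\}$ if $r=3$. The two
summands are irreducible for $\F_{2^r}^\times$. They are not isomorphic, as $3$
is not a power of $2$ modulo $2^r-1$. Hence $\cS=\cS_0$, and this is a solution.
\end{proof}

\section{UCS $2$-groups with four generators}

In this section $p=2$ and $r=4$. We denote the trace maps $\F_{16}\to\F_2$ and
$\F_4\to\F_2$ by $\Tr$ and $\tr$, and fix $\varepsilon\in\F_{16}^\times$ of
order $5$.

\begin{theorem}\label{even}
There are exactly eight non-abelian $4$-generator UCS $2$-groups. Their squaring
maps $\pi\colon V\to W$ are as follows.
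\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
V&|W|=2&|W|=4&|W|=16\\\hline
\F_{16}&\tr(x^5)&x^5&x^3,\quad x^3+x^8,\quad x^3+\varepsilon x^8\\
\F_4\oplus\F_4&x^3+y^3&xy&(xy,\,xy^2)
\end{array}
\]
\end{theorem}

We first bound $\dim W$, using the classical isomorphism $\Or_6^+(2)\cong S_8$.
It identifies $\Lambda^2V$ with the space of even subsets of an $8$-set modulo
complementation, in such a way that $Q(\Delta)=|\Delta|/2\bmod2$ and every
isometry is induced by a permutation. The vectors with $Q=1$ are thus the pairs.

\begin{lemma}\label{bound}
If $K$ is irreducible on $V$ and on $W$, then $\dim W\leq4$.
\end{lemma}

\begin{proof}
If $\dim U=1$, then $U<U^\perp<\Lambda^2V$, because the polar form of $Q$ is
alternating in characteristic $2$. So $W$ is reducible.

Suppose that $U=0$, so that $W=\Lambda^2V$ and
$\pi(x)=\sum_{i<j}x_ix_j\,e_i\w e_j+\sum_ix_i\pi(e_i)$. Then $Q(\pi(x))$ is a
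polynomial of degree $4$ in which $x_1x_2x_3x_4$ has coefficient $1$. Every other
monomial omits a variable, and so sums to zero over $V$. Therefore the
$K$-invariant set $X=\{x\in V\mid Q(\pi(x))=1\}$ has odd size, at most $15$.

Regard the pairs $\pi(x)$, for $x\in X$, as the edges of a $K$-invariant
multigraph on eight points. No set of $n$ points with $2\leq n\leq6$ is
$K$-invariant, since its even subsets would form a submodule of $W$ of dimension
$n-1$. So $K$ has an orbit of $8$ or $7$ points. In the first case the multigraph
is regular, of degree $d$ say, and $|X|=4d$ is even. In the second case $K$
induces a $7$-cycle. This fixes no pair, so $7$ divides $|X|$. Then $|X|=7$,
contrary to Lemma~\ref{orbits}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{even}$]
We solve Problem (III). Note that $|\GL_4(2)|=2^6\cdot3^2\cdot5\cdot7$.

\emph{Case 1: $5$ divides $|K|$.} We may take $V=\F_{16}$, with $K$ containing
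the Sylow subgroup $P=\langle\varepsilon\rangle$ of $\GL(V)$. The $2^{10}$
quadratic forms on $V$ are
\[
\Tr(ax^8+bx^3)+\tr(cx^5)\qquad(a,b\in\F_{16},\ c\in\F_4),
\]
and $V^*$ is given by $b=c=0$. Substituting $\varepsilon x$ for $x$ multiplies
$(a,b)$ by $\varepsilon^3$ and fixes $c$. Hence $\cS$ is the sum of an
$\F_{16}$-subspace of the pairs $(a,b)$ and an $\F_2$-subspace of
$C=\{\tr(cx^5)\mid c\in\F_4\}$. Since $\cS\cap V^*=0$ and $\dim\cS\leq4$, either
$\cS\leq C$, or $\cS$ is one of the spaces
\[
M_a=\{\Tr(b(x^3+ax^8))\mid b\in\F_{16}\}\qquad(a\in\F_{16}).
\]
All of these are solutions, because $P$ is irreducible on $V$ and on $M_a$, and
$\F_{16}^\times$ is irreducible on $C$.

By Sylow's theorem, two $P$-invariant subspaces in the same $\GL(V)$-orbit lie
in the same orbit of the normalizer of $P$. This normalizer is generated by
$x\mapsto x^2$ and the maps $x\mapsto\lambda x$. Substituting $\lambda x$ for $x$
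replaces $c$ by $\lambda^5c$ and $M_a$ by $M_{\lambda^5a}$, where $\lambda^5$
ranges over $\F_4^\times$. The field automorphisms replace $M_a$ by
$M_{a^{2^i}}$, and are transitive on the four non-trivial cosets of
$\F_4^\times$ in $\F_{16}^\times$. So there are five orbits, represented by a
line in $C$, by $C$, and by $M_0$, $M_1$ and $M_\varepsilon$. This is the first
row of the table.

\emph{Case 2: $5$ does not divide $|K|$.} Some $K$-orbit of non-zero vectors has
odd length, and by Lemma~\ref{orbits} this length is $9$. So we may take
$V=A\oplus B=\F_4\oplus\F_4$, with $K$ containing the Sylow subgroup
$P=\F_4^\times\times\F_4^\times$. The $P$-orbits of non-zero vectors have lengths
$3$, $3$ and $9$, so our orbit is $V\setminus(A\cup B)$. Thus $K$ permutes $A$
and $B$, transitively as it is irreducible. Now
\[
\cQ=V^*\oplus\langle x^3,y^3\rangle\oplus(N_1\oplus N_2),
\qquad N_i=\{\tr(cxy^i)\mid c\in\F_4\}.
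\]
The three summands are $K$-invariant: $x^3$ and $y^3$ are the indicator functions
of $V\setminus B$ and $V\setminus A$, and $N_1\oplus N_2$ consists of the forms
that vanish on $A\cup B$. The group $P$ is trivial on the second summand, while
$A^*$, $B^*$, $N_1$ and $N_2$ are non-trivial irreducible $P$-modules with
distinct kernels. Hence $\cS$ is the sum of its intersections with the three
summands. Being irreducible for $K$, it lies in the second or the third.
Therefore $\cS$ is $\langle x^3+y^3\rangle$, $N_1$, $N_2$ or $N_1\oplus N_2$.

The map $(x,y)\mapsto(x,y^2)$ interchanges $N_1$ and $N_2$. This leaves the three
spaces in the second row of the table, and shows that $N_1\oplus N_2$, like the
other two, is irreducible for its stabilizer. All three stabilizers contain $P$
and $(x,y)\mapsto(y,x)$, so they are irreducible on $V$. Finally, the three maps
vanish on $9$, $6$ and $6$ non-zero vectors. In Case~1 this number is a multiple
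of $5$, so the two rows have no group in common.
\end{proof}

\section{UCS $p$-groups with four generators and exponent $p$}

In this section $p$ is odd and $r=4$. The next theorem completes the proof of
Theorem~\ref{main}(c).

\begin{theorem}\label{expp}
The stabilizer $K$ of a proper subspace $U<\Lambda^2V$ is irreducible on both $V$
and $\Lambda^2V/U$ if and only if $U\cap U^\perp=0$. These subspaces form eight
orbits under $\GL(V)$.
\end{theorem}

\begin{lemma}\label{klein}
A subgroup of $\GL(V)$ is reducible if and only if it stabilizes a non-zero
subspace of $\Lambda^2V$ on which $Q$ vanishes. In particular, if it is
irreducible, then every invariant subspace of $\Lambda^2V$ is non-degenerate.
\end{lemma}

\begin{proof}
If $0<X<V$ is invariant, take $X\w V$ when $\dim X=1$, and $\Lambda^2X$
otherwise. Conversely, let $Q$ vanish on an invariant subspace $T\neq0$. The
non-zero elements of $T$ have the form $x\w y$, and any two of the planes
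$\langle x,y\rangle$ meet non-trivially. Such planes either share a line or lie
in a common hyperplane. So their intersection or their sum is a proper non-zero
invariant subspace of $V$. For the last assertion, note that $Q$ vanishes on
$U\cap U^\perp$ for every subspace $U$.
\end{proof}

We recall three facts; see~\cite{Taylor} and~\cite[Proposition~2.9.1]{KL}. A
non-degenerate quadratic space over $\F_p$ is determined by its dimension and
discriminant. Every isometry between two of its subspaces extends to the whole
space (Witt's theorem). The group $\SL(V)$ induces on $\Lambda^2V$ the kernel of
the spinor norm on $\SO(Q)$. Since $c^{-1}\Lambda^2\diag(c,c,1,1)$ has spinor
norm $c$, the last fact shows that
\[
\SO(Q)\leq\Gamma:=\{c\,\Lambda^2g\mid c\in\F_p^\times,\ g\in\GL(V)\}.
\]
Clearly $\Gamma$ and $\GL(V)$ induce the same permutations of the subspaces of
$\Lambda^2V$.

\begin{proof}[Proof of Theorem~$\ref{expp}$]
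The condition is necessary by Lemma~\ref{klein}. Assume that it holds, and put
$S=U^\perp$. Then $S$ is non-zero and non-degenerate, and $S\cong\Lambda^2V/U$.

We first count the orbits. An isometry from $S$ to another subspace extends to an
element of $\Or(Q)$, which lies in $\SO(Q)$ after composition, if necessary, with
the reflection in a vector of $S$. Also, $\GL(V)$ can multiply $Q$ by any
non-zero scalar. So the orbit of $S$ is determined exactly by the isometry type
of $S$ up to scaling. Every non-degenerate space of dimension less than $6$
occurs, as one can add a complement of suitable discriminant. Up to scaling there
is one type in each odd dimension, and there are two in each even dimension. The
dimensions $1,\dots,6$ thus give $1+2+1+2+1+1=8$ orbits.

It remains to prove irreducibility. This is clear if $U=0$, when $K=\GL(V)$, so
let $U\ne0$. Every isometry of $S$ extends, by the identity or a reflection on
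$U$, to an element of $\SO(Q)$. Hence the stabilizer $\Gamma_S$ induces at least
$\Or(S)$ on $S$. Suppose that $0<T<S$ is $\Gamma_S$-invariant, and put
$T'=S\cap T^\perp$. Each non-singular vector of $S$ lies in $T\cup T'$, because
its reflection preserves $T$. These vectors span $S$, so $S=T\oplus T'$, and
$Q(t)+Q(t')=0$ for all non-zero $t\in T$ and $t'\in T'$. A non-degenerate form in
two or more variables takes every non-zero value. Hence $T$ and $T'$ are lines,
and $S$ is a hyperbolic plane. By the previous paragraph we may take
$S=\langle e_1\w e_2,e_3\w e_4\rangle$. But no line of $S$ is invariant under
both $\diag(-1,1,1,1)$ and the permutation matrix of $(1\,3)(2\,4)$. This
contradiction shows that $S$ is irreducible, and by symmetry so is $U$.

The $\Gamma_S$-modules $S$ and $U$ are not isomorphic: if both have dimension
$3$, then $\SO(S)\times1$ is trivial on only one of them. So the invariant
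subspaces of $\Lambda^2V$ are $0$, $S$, $U$ and $\Lambda^2V$. All are
non-degenerate, and Lemma~\ref{klein} shows that $K$ is irreducible on $V$.
\end{proof}

\section{Anti-commutative algebras of dimensions $4$ and $5$}

In this section $p$ is odd, and we treat Problem (II) for $r=4$ and $r=5$. We
write $\varphi$ for the Frobenius map of $V_\F$ that fixes $V$ pointwise.

\begin{theorem}\label{dim4}
The number of $4$-dimensional IAC algebras over $\F_p$ is zero if $p=5$, one if
$p\equiv\pm1\pmod5$, and two if $p\equiv\pm2\pmod5$.
\end{theorem}

\begin{proof}
Let $V$ be such an algebra. The plane $U$ is non-degenerate by
Lemma~\ref{klein}. So $U_\F$ contains exactly two singular lines, and they are
not orthogonal. They have the form $\Lambda^2A$ and $\Lambda^2B$, where
$V_\F=A\oplus B$. The pair $\{A,B\}$ is preserved by $\varphi$ and by
$\Aut(V_\F)$. Let $K_0$ be the stabilizer of $A$ in $K$. Multiplication gives an
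isomorphism of $K_0$-modules
\begin{equation}\label{tensor}
A\otimes B\cong A\oplus B.
\end{equation}
For $g\in K_0$, denote the restrictions by $g_A$ and $g_B$, and put
$\delta(g)=\det g_A$. Taking determinants in~\eqref{tensor} gives
$\det g_B=\delta(g)^{-1}$.

\emph{Step 1: $\delta$ is not injective.} Suppose that it is. Then
$K_0=\langle h\rangle$ is cyclic, and elements of $K\setminus K_0$ invert it. As
$\varphi$ commutes with $h$ and preserves $\{A,B\}$, we have
$\delta(h)^p=\delta(h)^{\pm1}$, and so $h^p=h^{\pm1}$. Thus $c=h+h^{-1}$ commutes
with $K$ and satisfies $c^p=c$. Its eigenvalues lie in $\F_p$, so $c$ is scalar by
irreducibility. Choose $t\in K\setminus K_0$, or put $t=1$ if $K=K_0$. Then $t^2$
is central in $K$ and equal to its inverse, so it too is scalar, and hence
$t^2=1$. If $v\in V$ is an eigenvector of $t$, then $\langle v,hv\rangle$ is
invariant under $K=\langle h,t\rangle$, a contradiction.

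\emph{Step 2: an automorphism of order $5$.} Take $1\ne g\in\ker\delta$, and let
$a$ and $b$ be the traces of $g_A$ and $g_B$. The traces of $g$ and $g^2$
in~\eqref{tensor} give
\[
ab=a+b=:s\qquad\text{and}\qquad(a^2-2)(b^2-2)=(a^2-2)+(b^2-2).
\]
Since $a^2+b^2=s^2-2s$, it follows that $(s-4)(s+1)=0$. So the characteristic
polynomial $x^4-sx^3+(s+2)x^2-sx+1$ of $g$ is either $(x-1)^4$ or
$x^4+x^3+x^2+x+1$.

Suppose that $g$ is unipotent, so that $g_A=1+m$ and $g_B=1+n$ with $m^2=0$ and
$n^2=0$. If one of $m,n$ is zero, then $g-1$ has rank $2$ on $A\otimes B$ and
rank $1$ on $A\oplus B$. Otherwise $(g-1)^2$ is $2m\otimes n\neq0$ on
$A\otimes B$ and zero on $A\oplus B$. Both contradict~\eqref{tensor}. The two
polynomials coincide when $p=5$. Therefore $p\neq5$, and the eigenvalues of $g$
are the four primitive fifth roots of unity.

\emph{Step 3: the algebra $V_\F$.} We use the notation of
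Section~\ref{s:exist} with $E=\F_5$. Choose a basis
$(e_\lambda)_{\lambda\in\F_5^\times}$ with $ge_\lambda=\psi(\lambda)e_\lambda$.
Comparing eigenvalues gives $e_\lambda e_{-\lambda}=0$ and
$e_\lambda e_{2\lambda}=c_\lambda e_{3\lambda}$, where $c_\lambda\ne0$ as
$V^2=V$. Replacing each $e_\lambda$ by $t_\lambda e_\lambda$ multiplies
$c_\lambda$ by $t_\lambda t_{2\lambda}/t_{3\lambda}$. The equations
\[
t_1t_2=t_3,\qquad t_2t_4=t_1,\qquad t_4t_3=t_2,\qquad t_3t_1=t_4
\]
have just five solutions in $(\F^\times)^4$, namely $t_\lambda=t_1^\lambda$ with
$t_1^5=1$. So the matrix of exponents is non-singular, and as $\F^\times$ is
divisible, we can make every $c_\lambda$ equal to $1$. Thus
$V_\F=\cA(\F_5^\times,2)$ and $g=d_1$, and the diagonal automorphisms are the
powers of $g$.

We may take $A=\langle e_1,e_4\rangle$ and $B=\langle e_2,e_3\rangle$. Left
multiplication by $xe_1+ye_4$ acts on $V_\F/A$ by $e_2\mapsto xe_3$,
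$e_3\mapsto ye_2$, and this map is singular exactly when $xy=0$. Applying $s_2$
gives the same statement for $B$. So every automorphism permutes the four lines
$\langle e_\lambda\rangle$. One that fixes $\langle e_1\rangle$ is diagonal,
because $e_1e_2\in B$ while $e_1e_3\in A$. Hence
$\Aut(V_\F)=\langle g,s_2\rangle\cong\AGL_1(5)$, in which $\langle g\rangle$ is
its own centralizer.

\emph{Step 4: the $\F_p$-forms.} The automorphism $\varphi\varphi_0^{-1}$
commutes with $g$, so $\varphi=g^j\varphi_0$ for some $j$. After conjugation by
some $s_m$, we may assume that $\varphi$ is $\varphi_0$ or $g\varphi_0$.
Conversely, for $p\ne5$ each of these two Frobenius maps defines an
$\F_p$-algebra. As $\varphi_0$ centralizes $\Aut(V_\F)$, their automorphism groups
are $\AGL_1(5)$ and $\langle g\rangle$ respectively, so the two algebras are not
isomorphic. The first group is irreducible, as in Theorem~\ref{exist}. The second
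is irreducible exactly when $x^4+x^3+x^2+x+1$ is irreducible over $\F_p$, that
is, when $p\equiv\pm2\pmod5$.
\end{proof}

The next theorem finishes the proof of Theorem~\ref{main}.

\begin{theorem}\label{dim5}
If there is a $5$-dimensional IAC algebra over $\F_p$, then
$p^5\equiv1\pmod{11}$.
\end{theorem}

For the rest of the paper, $V$ is such an algebra and $K=\Aut(V)$. An abelian
$p'$-subgroup of $K$ acts diagonally on $V_\F$ by five characters, its
\emph{weights}, which generate its character group. Since $\Lambda^2V$ maps onto
$V$, the weights occur, with multiplicity, among the ten products of two of them.

\begin{lemma}\label{obstruct}
\textup{(a)} No abelian $p'$-subgroup of $K\cap\SL(V)$ has a fixed space of
dimension $2$.

\textup{(b)} Every hyperplane $H$ of $V$ satisfies $\dim H^2\geq3$.

\textup{(c)} No non-zero ideal $I$ of $V$ satisfies $I^2=0$.
\end{lemma}

\begin{proof}
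(a) The weights would be $1,1,\chi_1,\chi_2,\chi_3$, with $\chi_i\ne1$ and
$\chi_1\chi_2\chi_3=1$. Only one of the ten products is then trivial.

(b) Otherwise $\dim(U\cap\Lambda^2H)\geq4$, while $\dim U=5$. The images of $H$
under $K$ intersect in $0$, so some three of them intersect in a plane $D$. Then
$U\cap\Lambda^2D$ has codimension at most $3$ in $U$. This is impossible, as
$\dim\Lambda^2D=1$.

(c) We may take $I$ minimal. Its images under $K$ span $V$, and distinct minimal
ideals annihilate each other. So $I^2=0$ would imply $V^2=0$.
\end{proof}

We need two classical results; see~\cite[\S5.4 and Theorem~7.4.5]{Gor}. A
non-abelian $2$-group with a unique involution is generalized quaternion, and if
it has a non-trivial automorphism of odd order, then it is $Q_8$. By Frobenius'
theorem, a finite group with no normal $\ell$-complement, for a prime $\ell$, has
an $\ell$-subgroup that is normalized but not centralized by an $\ell'$-element.

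\begin{lemma}\label{cycle}
Some abelian $p'$-subgroup of $K$ has five distinct weights that are permuted
cyclically by an automorphism of its character group.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $K$. As $K$ is irreducible, $N$ is not a
$p$-group. Suppose first that $N$ is abelian, and hence a $p'$-group. The group
$\langle K,\varphi\rangle$ permutes the weight spaces of $N$, and acts on the
character group of $N$ by automorphisms. The sum of an orbit of weight spaces is
spanned by a $K$-submodule of $V$, so there is only one orbit. Since $N$ is not
scalar and $5$ is prime, there are five weight spaces. A transitive group of
degree $5$ contains a $5$-cycle, so $N$ is the required subgroup.

Now let $N$ be non-abelian. Then $N$ is perfect, and so $N\leq\SL(V)$. Let $\ell$
be the least prime divisor of $|N|$ other than $p$. Frobenius' theorem gives an
$\ell$-subgroup $P\leq N$ and an $\ell'$-element $g\in N$ that normalizes but
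does not centralize $P$. The order of $g$ is odd, since either $\ell=2$ or $|N|$
is odd.

We claim that $P$ is abelian. If not, choose $z\in P'\cap Z(P)$ of order $\ell$.
The irreducible constituents of $P$ on $V_\F$ have $\ell$-power dimension. The
element $z$ is scalar on each of them, and trivial on those of dimension $1$. If
$\ell$ is odd, then either $\ell=5$ and $z$ is scalar, or $\ell=3$ and $z$ has a
fixed space of dimension $2$. Both are impossible, the latter by
Lemma~\ref{obstruct}(a). So $\ell=2$.

The $(-1)$-eigenspace $H$ of any involution in $N$ has dimension $2$ or $4$, and
$H^2$ lies in the fixed space. By Lemma~\ref{obstruct}(b), $\dim H=2$. A
four-group in $N$ would therefore have each non-trivial character as a weight
exactly once, contrary to Lemma~\ref{obstruct}(a). Hence $z$ is the only
involution of $P$. Thus $P\cong Q_8$, and $g$ permutes its three non-trivial
linear characters cyclically. Let $V_+$ and $V_-$ be the eigenspaces of $z$, of
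dimensions $3$ and $2$; note that $V_+V_-\subseteq V_-$. The group $P$ acts on
$V_-$ absolutely irreducibly and with determinant $1$, so it fixes $(V_-)^2$
pointwise. As $g$ preserves $V_+$, there are two possibilities.
\begin{itemize}
\item $P$ acts on $V_+$ by its three non-trivial linear characters. Then $P$
fixes no non-zero vector, so $(V_-)^2=0$ and $V_-$ is an ideal. This contradicts
Lemma~\ref{obstruct}(c).
\item $P$ is trivial on $V_+$. By Schur's lemma, each element of $V_+$ multiplies
$V_-$ by a scalar, so $CV_-=0$ for some plane $C\leq V_+$. Then
$(C\oplus V_-)^2=C^2+(V_-)^2$ has dimension at most $2$. This contradicts
Lemma~\ref{obstruct}(b).
\end{itemize}

So $P$ is abelian, and $g$ induces on its distinct weights a non-trivial
permutation of odd order. This is a $3$-cycle or a $5$-cycle. In the first case
the three weights moved have multiplicity $1$. A weight is trivial on $[P,g]$
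exactly when $g$ fixes it, so $[P,g]$ has a fixed space of dimension $2$,
contrary to Lemma~\ref{obstruct}(a). Hence $g$ induces a $5$-cycle, and $P$ is
the required subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{dim5}$]
Write the character group $X$ in Lemma~\ref{cycle} additively. It is generated by
five distinct weights $\sigma^i\chi$, where $\sigma\in\Aut(X)$ has order $5$. We
have $\chi=\sigma^i\chi+\sigma^j\chi$ for some distinct $i,j$ modulo $5$, and
$i,j\ne0$ since $\chi\ne0$. Thus $1=\sigma^i+\sigma^j$ on $X$. Replacing $\sigma$
by a power, we may assume that $\{i,j\}$ is $\{1,-1\}$ or $\{1,2\}$.

In the first case $\sigma^2-\sigma+1=0$, so $\sigma^6=1$, which is absurd. In the
second case $\sigma^2=1-\sigma$, so $1=\sigma^5=5\sigma-3$. Multiplying
$5\sigma=4$ by $\sigma$ gives $9\sigma=5$. Hence $\sigma=10\sigma-9\sigma=3$, and
$5\sigma=4$ becomes $11=0$ on $X$. So $\chi$ has order $11$, and the weights are
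the $3^i\chi$. Applying $\varphi$ shows that $p\chi$ is also a weight. Therefore
$p$ is a power of $3$ modulo $11$, and $p^5\equiv1\pmod{11}$.
\end{proof}

\end{document}
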